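\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}\usepackage{lmodern,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ten}{\otimes_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}

\title{Quantum Riemannian geometries on hypercubes and cubical lattices}
\author{Claude}
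\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum gravity on a single plaquette rests on the fact that every
edge-symmetric metric on the square $\Z_2^2$ has a $*$-preserving quantum
Levi-Civita connection (QLC). The corresponding problem for the spacetime cell
$\Z_2^4$ was left open by Blitz and Majid. We solve it for all metrics outside
an algebraic hypersurface, on $\Z_2^n$ for every $n\geq3$. We construct two
QLCs for every edge-symmetric metric and prove that outside the hypersurface
there are no others. Neither is $*$-preserving. Both are curved, but their
Ricci scalar is identically zero. Thus the hypercube model has no geometry over
almost every metric if the $*$-condition is kept, and has zero Einstein--Hilbert
action almost everywhere if it is dropped. We also show that the only products
of lines, polygons and edges on which a generic metric has a $*$-preserving QLC
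are the one-dimensional ones and the square.
\end{abstract}

\maketitle

\section{Introduction}

In quantum Riemannian geometry (QRG) \cite{BegMa}, a graph provides a
differential calculus on the algebra $A$ of functions on its vertices, and an
edge-symmetric metric $g$ assigns a nonzero square-length to each edge
\cite{Ma:gra}. Curvature requires a quantum Levi-Civita connection (QLC), which
is a torsion-free bimodule connection with $\nabla g=0$. This equation is
quadratic in the braiding $\sigma$ of the connection, and has had to be solved
one graph at a time. For Cayley graphs of abelian groups with their Grassmann
exterior algebra, $*$-preserving solutions for arbitrary edge-symmetric metrics
are known on the integer line \cite{Ma:par}, on polygons \cite{ArgMa} and on the
square $\Z_2^2$ \cite{Ma:eme,Ma:squ}. Bochniak, Sitarz and Zalecki \cite{BSZ}
treated polygons without edge symmetry and found extra freedom for constant
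metrics on discrete tori. For the calculus $\Omega_{\min}$, Majid has classified
the trees that admit QRGs with positive-ratio metrics \cite{Ma:tre}, and all
graph QRGs over $\F_2$ \cite{Ma:F2}.

The square is the basis of the calculation of curvature fluctuations and vacuum
energy by Blitz and Majid \cite{BliMa}, where it stands in for a
four-dimensional cell of spacetime. Their conclusion puts forward the
Lorentzian hypercube $\Z_2^4$ as the case to be done next, but one that was too
hard to compute. It is still listed as unsolved in the 2026 survey
\cite[\S3]{Ma:alg4}, and the extension to lattices was raised already in
\cite{Ma:squ}. On $\Z_2^4$ there are $32$ metric parameters, and $448$
coefficients of $\sigma$ remain after imposing zero torsion.

In this paper we solve the hypercube problem in every dimension for almost all
metrics, which is the generality seen by a functional integral. Our main
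results for $\Z_2^n$ with $n\geq3$ (Theorems~\ref{thm:exist},
\ref{thm:unique} and~\ref{thm:ricci}) are:

\begin{enumerate}
\item Every edge-symmetric metric $g=\sum_i g_i\,e_i\ten e_i$ has two QLCs
\[
 \nabla e_i=\theta\ten e_i+e_i\ten\theta-(1+\tau)e_i\ten e_i+g_i^{-1}g,
\]
where $\theta=\sum_ie_i$ and the function $\tau$ alternates between the two
roots of $\tau+\tau^{-1}=n$.

\item Outside an algebraic hypersurface in the space of metrics, these are the
only QLCs. In particular, almost every real metric of any signature has no
$*$-preserving QLC.

\item Both connections have nonzero Ricci tensor and zero Ricci scalar, for
every metric.
\end{enumerate}

The answer for the proposed four-dimensional model is therefore negative
(Corollary~\ref{cor:gravity}). Larger lattices do not help. In dimension at
least two, as soon as one axis has three or more points, a generic metric has
no QLC at all. Hence the models on the edge, line, polygons and square already
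exhaust the cubical lattices on which a generic metric has a $*$-preserving QLC
(Corollary~\ref{cor:lattice}). Some restriction on the metric is needed in (2),
since a constant metric also has the QLC $\nabla e_i=0$. We do not classify the
extra connections over the exceptional hypersurface, and we do not consider
metrics without edge symmetry.

Our starting point is the method of \cite[Theorem~3.2]{Ma:F2}. There, zero
torsion makes $\id+\sigma$ of rank at most one on each endpoint block, and
comparing the metric equations for different intermediate vertices reduces the
unknowns to numbers on arrows. These turn out to be independent of orientation,
and connectedness leaves a single global constant. Section~\ref{sec:QRG}
carries this over to $\C$, with an arbitrary metric and the Grassmann calculus.
The outcome is a matrix $X(a)$ at each vertex with $X(a)^2=\rho I$ for a global
constant $\rho$, and a plane cubic for each face which couples its four corners.
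Over $\F_2$ the reduction essentially finishes the classification, whereas
here it leaves a large algebraic system. Section~\ref{sec:zero} bounds the
dimension of the variety of square-zero matrices supported on a graph, and
Section~\ref{sec:moduli} uses this to show that any further solution forces an
algebraic relation among the edge lengths. Section~\ref{sec:curv} computes the
curvature and Section~\ref{sec:lattice} treats the other lattices. No proof
depends on a computer calculation.

\section{Preliminaries on lattice QRGs}

We fix conventions following \cite{BegMa,Ma:gra,Ma:squ}, and record the two
facts about dimension that will be needed.

\subsection{The lattice calculus}
A \emph{cubical lattice} is the Cayley graph of
$\Z_{\nu_1}\times\cdots\times\Z_{\nu_n}$ for the generators $\pm\eps_i$, where
$2\leq\nu_i\leq\infty$ and $\Z_\infty=\Z$. The \emph{hypercube} has all
$\nu_i=2$. Let $A$ be the algebra of all complex functions on the vertices.
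Then $\Omega^1$ has a left basis $e_s$ indexed by the distinct generators, and
\[
 e_sf=f(\,\cdot+s)e_s,\qquad e_s\wedge e_t=-e_t\wedge e_s,\qquad e_s^*=-e_{-s}.
\]
The differential is the graded commutator with $\theta=\sum_se_s$. For adjacent
vertices put $\omega_{ab}=\delta_ae_{b-a}$ and
$\omega_{abc}=\omega_{ab}\ten\omega_{bc}$. A bimodule endomorphism $\sigma$ of
$\Omega^1\ten\Omega^1$ consists of matrices $\sigma^{ac}$, its \emph{blocks},
indexed by the common neighbours of $a$ and $c$:
\[
 \sigma(\omega_{ajc})=\sum_b\sigma^{ac}_{bj}\,\omega_{abc}.
\]
Those with $a=c$ are \emph{return blocks}. A \emph{face} is a square
$a,a+s,a+s+t,a+t$ with $s,t$ on different axes. Opposite corners of a face have
exactly two common neighbours, and on such a \emph{face block} the kernel of
$\wedge$ is spanned by the sum of the two paths.

The hypercube has no other blocks, and $\wedge$ vanishes on its return blocks.
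This last property distinguishes the calculus from $\Omega_{\min}$. On the
hypercube we write $e_i=e_{\eps_i}$, $a^i=a+\eps_i$, $a^{ij}=a+\eps_i+\eps_j$
and so on, and $F_{ij}(a)$ for the face through $a$ in the directions $i,j$.

\subsection{Metrics and QLCs}
All our metrics are edge-symmetric, so
\[
 g=\sum_{a\to b}g_{ab}\,\omega_{aba},\qquad g_{ab}=g_{ba}\in\C^\times,
\]
and we put $g_i(a)=g_{a,a+\eps_i}$. The metric is real if all $g_{ab}$ are real.
It is Lorentzian if one of the functions $g_i$ has a fixed sign and the others
have the opposite sign. By \cite{Ma:gra} and \cite[Proposition~8.11]{BegMa},
bimodule connections correspond to pairs of bimodule maps $(\sigma,\alpha)$
through
\[
 \nabla\omega=\theta\ten\omega-\sigma(\omega\ten\theta)+\alpha(\omega).
\]
The torsion vanishes if and only if $\wedge(\id+\sigma)=0$ and
$\wedge\alpha=0$. In $\nabla g$, the terms containing $\alpha$ are supported on
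closed paths, and the others on paths with adjacent endpoints. The latter give
\begin{equation}\label{eq:metric}
 \theta\ten g=\sigma_{12}\sigma_{23}(g\ten\theta),
\end{equation}
which therefore holds for every QLC. The hypercube has no triangles, so there
$\alpha=0$ and a QLC is just a solution of \eqref{eq:metric} with
$\wedge(\id+\sigma)=0$. It is $*$-preserving when $(\dagger\sigma)^2=\id$, where
$\dagger$ is the antilinear map $\omega_{abc}\mapsto\omega_{cba}$.

\subsection{Generic metrics and dimension}\label{ssec:dim}
A metric is \emph{generic} if its values on the edges are algebraically
independent over $\Q$. On a finite lattice this holds for almost every real
metric. Let $D:\C\to\Omega_{\C/\Q}$ be the universal derivation of the field
$\C$ over $\Q$; it is unrelated to the graph calculus. We use two standard
facts, see \cite{Eis}.
\begin{enumerate}[label=(D\arabic*)]
\item For $f_1,\dots,f_r\in\C$, the span of the $Df_i$ has dimension equal to
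the transcendence degree of $\Q(f_1,\dots,f_r)$.
\item If a system of polynomial equations is replaced by its leading
homogeneous parts, the dimension of its solution set does not decrease.
\end{enumerate}
The second follows by intersecting the projective closure with the hyperplane
at infinity. We write $\one$ for the all-ones vector and $J=\one\one^T$.

\section{Classification of QRGs on hypercubes}\label{sec:QRG}

We first rewrite the QLC equations, then solve the part belonging to one face,
and finally assemble the faces at a vertex.

\subsection{QLC equations}
This subsection applies to any cubical lattice.

\begin{lemma}\label{lem:cross}
Equation \eqref{eq:metric} holds if and only if every block is invertible and
\begin{equation}\label{eq:cross}
 (\sigma^{ac})^{-1}_{jd}=\frac{g_{aj}}{g_{dc}}\,\sigma^{jd}_{ca}
\end{equation}
for all common neighbours $j,d$ of $a$ and $c$.
\end{lemma}

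\begin{proof}
Both sides of \eqref{eq:metric} are supported on paths $(a,b,c,d)$ with $d$
adjacent to $a$. The coefficient on the left is $\delta_{bd}g_{dc}$, and on the
right it is $\sum_j\sigma^{ac}_{bj}g_{aj}\sigma^{jd}_{ca}$.
\end{proof}

Let $F$ be a face with vertices $b,a,d,c$ in either cyclic order. Zero torsion
gives
\[
 \sigma(\omega_{bad})=-\omega_{bad}+L_{bad}(\omega_{bad}+\omega_{bcd})
\]
for a scalar $L_{bad}$. We attach the number $z^F_{ad}=g_{ab}L_{bad}$ to the
arrow $a\to d$ of $F$, omitting $F$ when it is understood.

\begin{lemma}\label{lem:arrows}
For a QLC, the number $\lambda_{ac}=L_{abc}+L_{adc}-1$ is nonzero, and
\begin{gather}
 g_{dc}z_{dc}=\lambda_{ac}\,g_{ad}z_{ad},\label{eq:turn}\\
 g_{ad}(\sigma^{aa})^{-1}_{bd}=z_{ad}-g_{ab},\qquad
 g_{ad}\,\sigma^{dd}_{ca}=z_{ad}-g_{dc},\qquad
 (\sigma^{aa})^{-1}_{dd}=\sigma^{dd}_{aa}.\label{eq:return}
\end{gather}
\end{lemma}

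\begin{proof}
We have $\sigma^{ac}=-I+\one L^T$ with $L^T=(L_{abc},L_{adc})$. Its determinant
is $-\lambda_{ac}$ and its inverse is $-I+\lambda_{ac}^{-1}\one L^T$. The
$(b,d)$ entry of \eqref{eq:cross} reads $L_{adc}/\lambda_{ac}=z_{ad}/g_{dc}$,
which is \eqref{eq:turn}. Comparing it with the $(d,d)$ entry gives the middle
equation of \eqref{eq:return}. The other two are the $(b,d)$ and $(d,d)$ entries
of \eqref{eq:cross} for the return block at $a$.
\end{proof}

\subsection{The equations on a face}\label{ssec:face}
Label the vertices of a face cyclically by $k\in\Z_4$, and put
$\ell_k=g_{k,k+1}$, $z_k=z_{k,k+1}$ and $z'_k=z_{k+1,k}$.

\begin{proposition}\label{prop:face}
Suppose that $\ell_0\ne\ell_2$ and $\ell_1\ne\ell_3$. For a QLC we have
$z'_k=z_k$, and there is $\kappa\in\C$ such that, for all $k$,
\begin{equation}\label{eq:face}
 \Bigl(\frac{z_k}{\ell_{k+1}}-1\Bigr)\Bigl(\frac{z_{k+1}}{\ell_k}-1\Bigr)=1-\kappa,
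 \qquad z_kz_{k+2}=\kappa\,\ell_{k+1}\ell_{k+3}.
\end{equation}
If $\kappa=0$ then all the $z_k$ vanish.
\end{proposition}

\begin{proof}
With $\lambda_k=\lambda_{k,k+2}$, Lemma~\ref{lem:arrows} gives
\[
 \ell_{k+1}z_{k+1}=\lambda_k\ell_kz_k,\qquad
 \ell_{k+2}z'_{k+2}=\lambda_k\ell_{k+3}z'_{k+3},\qquad
 \lambda_k=\frac{z_{k+1}}{\ell_k}+\frac{z'_{k+2}}{\ell_{k+3}}-1\ne0.
\]
By the first two equations, the $z_k$ are all zero or all nonzero, the same is
true of the $z'_k$, and $\kappa=z_kz'_{k+2}/(\ell_{k+1}\ell_{k+3})$ is
independent of $k$. Multiplying the third by $z_k/\ell_{k+1}$ gives the first
equation of \eqref{eq:face}. Multiplying it by $z'_{k+3}/\ell_{k+2}$ gives the
same equations for $z'$.

For $m=1,3$ these equations can be written as
\[
 z_m(z_0-\ell_m)=\ell_0(z_0-\kappa\ell_m),\qquad
 z_m(z_2-\ell_m)=\ell_2(z_2-\kappa\ell_m).
\]
Hence the polynomial $\ell_0(z_0-\kappa t)(z_2-t)-\ell_2(z_2-\kappa t)(z_0-t)$
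has the distinct roots $\ell_1,\ell_3$, and so equals
$\kappa(\ell_0-\ell_2)(t-\ell_1)(t-\ell_3)$. Setting $t=0$ gives
$z_0z_2=\kappa\ell_1\ell_3$. By rotation, the second equation of
\eqref{eq:face} holds for all $k$, and likewise for $z'$. If $\kappa=0$ it
forces $z=z'=0$. Otherwise, comparison with the definition of $\kappa$ gives
$z'=z$.
\end{proof}

\begin{definition}
The face is \emph{trivial} if $\kappa=0$, \emph{chiral} if $\kappa=1$ and
\emph{elliptic} otherwise. It is \emph{active} if it is not trivial. The two
factors in the first equation of \eqref{eq:face} are its \emph{entries} at the
corner $k+1$.
\end{definition}

On a trivial face $\sigma=-\id$ and all entries are $-1$. For an active face,
write the entries at the corner $0$ as $P-1$ and $Q-1$, where
$P=z_0/\ell_3$ and $Q=z_3/\ell_0$, and put $\beta=\ell_1/\ell_3$ and
$\gamma=\ell_2/\ell_0$. Then $\kappa=P+Q-PQ$, $z_1=\kappa\ell_2/Q$ and
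$z_2=\kappa\ell_1/P$. Thus the entries at every corner are rational functions of
those at one corner and of the $\ell_k$. The first equation of \eqref{eq:face}
for $k=0$ puts $(P,Q)$ on a plane cubic,
\begin{equation}\label{eq:cubic}
 \gamma P+\beta Q-\beta\gamma=\frac{PQ}{\kappa},\qquad\text{equivalently}\qquad
 (P-\beta)(Q-\gamma)=PQ\Bigl(1-\frac1\kappa\Bigr).
\end{equation}
On a chiral face it follows that $(P,Q)=(1,\gamma)$ or $(\beta,1)$, so that
$z_k=\ell_{k-1}$ for all $k$ or $z_k=\ell_{k+1}$ for all $k$. At each corner
exactly one entry is then nonzero. This \emph{chiral entry} is a ratio of two
opposite edges minus one, and adjacent corners use different pairs of edges.
The generic connections on the square in \cite{Ma:eme,Ma:squ} are of this type.

\subsection{The equations at a vertex}
From now until Section~\ref{sec:lattice} the lattice is $\Z_2^n$. Put
$G_a=\operatorname{diag}(g_1(a),\dots,g_n(a))$ and
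$S_a=G_a^{-1}\sigma^{aa}G_a$, indexing the neighbours of $a$ by directions.

\begin{proposition}\label{prop:vertex}
Suppose that opposite edges of each face have different metric values. For a
QLC, the matrices $X(a)=\frac12(S_a+S_a^{-1})$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $i\ne j$, $X_{ij}(a)=z/g_i(a)-1$, where $z$ is the value on the edge
$\{a,a^j\}$ of $F_{ij}(a)$. Thus $X_{ij}(a)$ and $X_{ji}(a)$ are the entries of
this face at $a$, and they are not both zero.
\item $X_{ii}(a)=X_{ii}(a^i)$.
\item $S_a=X(a)+\chi_aI$ for scalars with $\chi_{a^i}=-\chi_a$. Hence
$X(a)^2=\rho I$, where $\rho=1+\chi_a^2$ is independent of $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:return} and $z'=z$, both $S_a$ and $S_a^{-1}$ have the off-diagonal
entries stated in (i). Hence $S_a-S_a^{-1}$ is diagonal. It commutes with $S_a$,
which has a nonzero entry in position $(i,j)$ or $(j,i)$ for every $i\ne j$, so
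it is a scalar $2\chi_a$. The last equation of \eqref{eq:return}, applied in
both directions along an edge, gives (ii) and $\chi_{a^i}=-\chi_a$. Finally,
$I=S_aS_a^{-1}=X(a)^2-\chi_a^2I$.
\end{proof}

At a fixed vertex we write $x_i=X_{ii}$. The equation $X^2=\rho I$ then reads
\begin{equation}\label{eq:square}
 x_i^2+\sum_{m\ne i}X_{im}X_{mi}=\rho,\qquad
 (x_i+x_j)X_{ij}+\sum_{m\ne i,j}X_{im}X_{mj}=0\quad(i\ne j).
\end{equation}
By (i), these determine every $x_i+x_j$. So for $n\geq3$ the diagonal entries
are rational functions of the off-diagonal ones.

\begin{theorem}[Existence]\label{thm:exist}
Let $g$ be any edge-symmetric metric on $\Z_2^n$ with $n\geq2$, and let
$\tau\in A$ satisfy $\tau+\tau^{-1}=n$ and $\tau(a^i)=\tau(a)^{-1}$ for all
$a,i$. Then
\begin{equation}\label{eq:sigma}
 \sigma(e_i\ten e_j)=-e_i\ten e_j\quad(i\ne j),\qquad
 \sigma(e_i\ten e_i)=\tau\,e_i\ten e_i-g_i^{-1}g
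\end{equation}
is the braiding of a QLC, namely
\[
 \nabla e_i=\theta\ten e_i+e_i\ten\theta-(1+\tau)e_i\ten e_i+g_i^{-1}g.
\]
For $n\geq3$ there are two choices of $\tau$, giving connections $\nabla_\pm$.
If $g$ is real, neither is $*$-preserving.
\end{theorem}

\begin{proof}
The torsion vanishes because $\id+\sigma$ is zero on face blocks. We have
$\sigma^{aa}_{bj}=\tau(a)\delta_{bj}-g_{ab}/g_{aj}$, that is, $S_a=\tau(a)I-J$.
On a face block, both sides of \eqref{eq:cross} equal $-\delta_{jd}$. On the
return block at $a$, the right side is the matrix
$G_a(\tau(a)^{-1}I-J)G_a^{-1}$. This is the required inverse, since
\[
 (\tau I-J)(\tau^{-1}I-J)=I+(n-\tau-\tau^{-1})J=I.
\]
For $n\geq3$ and real $g$, the matrix $\sigma^{aa}$ is real and $\dagger$ fixes
each return path. Thus $*$-preservation would give $(\sigma^{aa})^2=I$. But
$\tau(a)$ is an eigenvalue and $\tau(a)^2\ne1$.
\end{proof}

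\begin{remark}
For $n=2$ we have $\tau=1$ and $\sigma^2=\id$. This is a $*$-preserving QLC on
the square for every real metric. Its face is trivial, so it lies outside the
one-parameter family of \cite{Ma:squ}.
\end{remark}

\begin{theorem}[Generic classification]\label{thm:unique}
For each $n\geq3$ there is a nonzero polynomial $\Phi_n$ in the edge values,
with rational coefficients, such that the only QLCs of a metric on $\Z_2^n$ with
$\Phi_n(g)\ne0$ are $\nabla_+$ and $\nabla_-$.
\end{theorem}

The proof occupies the next two sections.

\section{Square-zero matrices on a graph}\label{sec:zero}

Let $K$ be an algebraically closed field of characteristic zero, let $H$ be a
graph with $\|H\|$ edges on a finite set $\mathcal I$ of indices, and let
$u,v\in K^{\mathcal I}$. Define
\[
 C(H;u,v)=\{N:\ N^2=0,\ Nu=0,\ v^TN=0,\
 N_{kl}=0\text{ for distinct nonadjacent }k,l\}.
\]
Call an index $j$ \emph{void} if $u_j=v_j=0$, and \emph{full} if $u_jv_j\ne0$.

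\begin{proposition}\label{prop:zero}
Let $w$ be the number of void indices.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dim C(H;u,v)\leq\|H\|+w/2$.
\item If $\{k,l\}$ is an edge, the subvariety $N_{lk}=0$ of $C(H;0,0)$ has
dimension at most $\|H\|+|\mathcal I|/2-1$.
\item Suppose that $H$ is connected and has an edge, that $w=0$ and that some
index is full. Then $\dim C(H;u,v)<\|H\|$, unless $H$ is a single edge $\{k,l\}$
with $u_kv_k+u_lv_l=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be a generic point of an irreducible component, so that the dimension is
the transcendence degree of $K(N)$ over $K$. We use Gaussian elimination for
differentials, familiar from chain complexes (see, for example, \cite{Bar}).

A \emph{pivot} is a pair $(k,l)$ with $k\ne l$ and $N_{kl}\ne0$. Let $p$ be
column $l$ of $N$ and $q^T$ be row $k$, both divided by $N_{kl}$, so that
$p_k=q_l=1$. Below, $m,m'$ range over the indices other than $k,l$. The
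equations give $Np=0$, $q^TN=0$ and
\begin{equation}\label{eq:pivot}
 q_k+p_l+\sum_mq_mp_m=0,\quad
 q_ku_k+u_l+\sum_mq_mu_m=0,\quad
 v_k+v_lp_l+\sum_mv_mp_m=0.
\end{equation}
The matrix $M=N-N_{kl}\,pq^T$ has zero row $k$ and zero column $l$, and
satisfies $M^2=0$, $Mp=Mu=0$ and $q^TM=v^TM=0$. Its submatrix $N'=(M_{mm'})$
therefore satisfies
\[
 N'^2=0,\quad N'u'=0,\quad v'^TN'=0,\qquad\text{where}\quad
 u'_m=u_m-p_mu_k,\quad v'_m=v_m-v_lq_m.
\]
The equations $Mp=0$ and $q^TM=0$ recover column $k$ and row $l$ of $M$ from
$N'$ and the $p_m,q_m$.

Let $H'$ be $H$ with $k,l$ deleted. We call $N_{kl}$, the $p_m$ with $m$
adjacent to $l$, and the $q_m$ with $m$ adjacent to $k$, the \emph{parameters}
of the pivot. There are $\|H\|-\|H'\|$ of them. They determine $u'$, $v'$ and
the entries of $N'$ at distinct nonadjacent indices. By (D2), the transcendence
degree of $N'$ over the parameters is at most $\dim C(H';u',v')$. Finally, $N$
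is determined by the parameters, $N'$ and $q_k$.

(i) We use induction on $|\mathcal I|$. Call a pivot \emph{good} if $u_k\ne0$ or
$v_l\ne0$. For a good pivot, \eqref{eq:pivot} determines $q_k$ from the
parameters. Let $w'$ count the indices that are void for $(u',v')$ but not for
$(u,v)$. For each of them, $p_m$ or $q_m$ is a nonzero element of $K$, so one
parameter is constant. Hence the dimension is at most
\begin{equation}\label{eq:count}
 (\|H\|-\|H'\|-w')+\|H'\|+\tfrac12(w+w')=\|H\|+\tfrac12(w-w').
\end{equation}
Now suppose there is no good pivot. If $N_{kl}N_{lk}\ne0$ for some $k\ne l$,
then $k,l$ are both void, and $u',v'$ are the restrictions of $u,v$. The bound
is $(\|H\|-\|H'\|+1)+\|H'\|+\frac12(w-2)$, as required. Otherwise every edge
carries at most one nonzero entry, and $N^2=0$ forces the diagonal to vanish.
The dimension is then at most $\|H\|$.

(ii) If $N_{kl}=0$ as well, delete the edge and apply (i). Otherwise use the
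pivot $(k,l)$. The equation $0=N_{lk}=M_{lk}+N_{kl}p_lq_k$ and the first equation
of \eqref{eq:pivot} give the product and sum of $p_l,q_k$ in terms of $N'$ and
the parameters. So $q_k$ is algebraic over these, and (i) for $H'$ gives the
bound.

(iii) Suppose that the component has dimension $\|H\|$. By (i), every edge
carries a nonzero entry. Equality in the count \eqref{eq:count} shows that the
parameters of every good pivot are algebraically independent.

We claim that there is a pivot $(k,l)$ with $u_kv_l\ne0$ and with $k$ or $l$
full. Call such a pivot \emph{special}. Let $j$ be full. After transposing and
interchanging $u,v$ if necessary, there is a pivot $(j,l)$, and it is good. If
$v_l\ne0$ it is special. Otherwise $u_l\ne0$, so the second equation of
\eqref{eq:pivot} and independence of the parameters give $N_{jj}\ne0$. Since
$(N^2)_{jj}=0$, we have $N_{ji}N_{ij}\ne0$ for some $i\ne j$. As $i$ is not
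void, $(j,i)$ or $(i,j)$ is special. This proves the claim.

For any special pivot, eliminating $q_k$ and $p_l$ from \eqref{eq:pivot} gives
\[
 \frac{u_l}{u_k}+\frac{v_k}{v_l}
 +\sum_m\Bigl(\frac{u_m}{u_k}q_m+\frac{v_m}{v_l}p_m-p_mq_m\Bigr)=0.
\]
This must hold identically in the parameters. Therefore $u_kv_k+u_lv_l=0$, so
both indices of a special pivot are full. Also $v_m=0$ for every neighbour
$m\ne k$ of $l$. Such a neighbour would have $u_m\ne0$, and $N_{ml}\ne0$ because
$p_m$ is a parameter. Then $(m,l)$ would be special with $m$ not full, which is
impossible. In the same way $k$ has no neighbour other than $l$. By
connectedness, $H$ is the single edge $\{k,l\}$.
\end{proof}

\section{Moduli of QLCs for a generic metric}\label{sec:moduli}

Fix $n\geq3$, a generic metric on $\Z_2^n$ and a QLC. We will show that every
face is trivial. The method is to bound how much of $X(a)$ is left undetermined
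by the faces at $a$, and to show that the neighbouring vertices would have to
determine more than this.

\subsection{Local dimension counts}
Let $H_a$ be the graph on the directions $1,\dots,n$ in which $i,j$ are adjacent
when $F_{ij}(a)$ is active. The \emph{book} $(a,i)$ is the set of $n-1$ faces
containing the edge $\{a,a^i\}$, and it is \emph{chiral} if all of them are. We
call the pair $(a,i)$ \emph{regular} if this book is not chiral and the graph
$H_a-i$ has an edge. Define subspaces of $\Omega_{\C/\Q}$ as follows:
\begin{itemize}
\item $\Lambda_a$ is spanned by the $Dg_e$ for edges $e$ lying in faces at $a$;
\item $W_a$ is spanned by the differentials of the entries of $X(a)$;
\item $B_{a,i}\subseteq W_a$ is spanned by $D\rho$ and the differentials of row
$i$ and column $i$ of $X(a)$.
\end{itemize}
Put $t(a)=\dim(W_a+\Lambda_a)/\Lambda_a$. The $Dg_e$ are linearly independent,
and we say that a combination of them \emph{involves} $e$ if its coefficient is
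nonzero. By Section~\ref{ssec:face} and Proposition~\ref{prop:vertex}(ii),
\begin{equation}\label{eq:book}
 B_{a^i,i}\subseteq W_a+\Lambda_a.
\end{equation}

Let $F$ be an active face, labelled so that $a$ is its corner $0$. Applying $D$
to \eqref{eq:cubic} shows that
\[
 \eta_{a,F}:=(P-\beta)D\gamma+(Q-\gamma)D\beta\ \in\ W_a\cap\Lambda_a.
\]
Call the two edges of $F$ that do not contain $a$ its \emph{far edges}. If $F$
is elliptic, $\eta_{a,F}$ involves both far edges. If $F$ is chiral, it involves
exactly one, namely the one in the chiral entry at $a$. Different faces at $a$
have no far edge in common. So the chiral entries at $a$ are algebraically
independent, the $\eta_{a,F}$ are linearly independent, and
\begin{equation}\label{eq:t}
 0\leq t(a)\leq\dim W_a-\|H_a\|.
\end{equation}

When $n=3$, the matrix $X(a)$ is not scalar, so for a suitable square root $s$
of $\rho$ it has the form
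\begin{equation}\label{eq:rankone}
 X=sI-pq^T,\qquad q^Tp=2s,\qquad X_{ij}X_{ji}=(p_iq_i)(p_jq_j)\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $\epsilon=1$ if $D\rho\ne0$, and $\epsilon=0$ otherwise.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dim W_a-\|H_a\|\leq\lfloor n/2\rfloor+\epsilon$. The bound can be
lowered by one if $a$ lies on a chiral face.
\item $\dim W_a/B_{a,i}\leq\|H_a-i\|$, with strict inequality if $(a,i)$ is
regular.
\item If a book at $a$ is chiral, then $t(a)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over the algebraic closure of $\Q(\rho)$, the matrix $X(a)$ satisfies
$X^2=\rho I$ and has entries $-1$ at the non-edges of $H_a$. The leading parts
of these equations define $C(H_a;0,0)$, and a chiral face adds an equation
$X_{lk}=0$. Apply (D1), (D2) and Proposition~\ref{prop:zero}(i),(ii).

(ii) Let $K$ be the algebraic closure of the field generated by $\rho$, row $i$
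and column $i$. Put $u_j=X_{ji}$ and $v_j=X_{ij}$ for $j\ne i$, and let $Y$ be
the complementary block of $X$. Then
\[
 Y^2=\rho I-uv^T,\qquad Yu=-x_iu,\qquad v^TY=-x_iv^T,
\]
and $Y$ has entries $-1$ at the non-edges of $H_a-i$. The leading parts define
$C(H_a-i;u,v)$. No index is void, by Proposition~\ref{prop:vertex}(i), so
Proposition~\ref{prop:zero}(i) gives the inequality.

Now let $(a,i)$ be regular. A non-chiral face in the book gives a full index. If
$n=3$, then $p_iq_i\ne0$ in \eqref{eq:rankone}, so $s$, row $i$ and column $i$
determine $X$, and $\dim W_a/B_{a,i}=0$. If $n\geq4$ and $H_a-i$ is connected,
use Proposition~\ref{prop:zero}(iii).

Suppose finally that $H_a-i$ is disconnected, so that $Z=Y+J$ is block diagonal.
For $j,k$ in different components,
$(Y^2)_{jk}=n-1-(Z\one)_j-(\one^TZ)_k$. This is a linear equation for $Y$ over
$K$, with leading part $(N\one)_j+(\one^TN)_k=0$. Adding these equations makes
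$N\one$ and $\one^TN$ constant on each component, and hence zero, since the
diagonal blocks of $N$ are nilpotent. So $N$ lies in the product of the
varieties $C(H';\one,\one)$ over the components $H'$. Each has dimension at most
$\|H'\|$. By Proposition~\ref{prop:zero}(iii) this is strict for a component
with an edge, because here $u_kv_k+u_lv_l=2$.

(iii) If $(a,i)$ is chiral, then $B_{a,i}$ is spanned by $D\rho$ and the
differentials of $n-1$ chiral entries, since $x_i^2=\rho$. So (ii) gives
$\dim W_a\leq\|H_a\|+1$.
\end{proof}

Let $R(a)$ be the set of directions $i$ for which $(a^i,i)$ is regular.

\begin{lemma}\label{lem:xi}
For each $i\in R(a)$, some nontrivial linear combination $\xi_i$ of the
$\eta_{a^i,F}$, over active faces $F$ at $a^i$ not containing $a$, lies in
$W_a+\Lambda_a$. Let $r(a)$ be the rank of these $\xi_i$ modulo $\Lambda_a$.
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
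\item $t(a)\geq r(a)\geq|R(a)|/2$. If $r(a)=|R(a)|/2$, the $\xi_i$ split into
pairs that are proportional modulo $\Lambda_a$.
\item If $\xi_i$ and $\xi_j$ are proportional modulo $\Lambda_a$ with $i\ne j$,
every face occurring in them is chiral.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\|H_{a^i}-i\|$ such faces. By Lemma~\ref{lem:bounds}(ii), their
$\eta_{a^i,F}$ are dependent modulo $B_{a^i,i}$, and \eqref{eq:book} gives
$\xi_i$.

The edges at $a^i$ lie in faces at $a$. The far edges of $F_{jk}(a^i)$ are
$\{a^{ij},a^{ijk}\}$ and $\{a^{ik},a^{ijk}\}$, and these do not. Working modulo
$\Lambda_a$, we see that $\xi_i\ne0$, and that the edge $\{a^{ij},a^{ijk}\}$ can
be involved only in $\xi_i$ and $\xi_j$. Join $i,j\in R(a)$ if $\xi_i,\xi_j$
involve a common edge of this kind. In a linear relation, the coefficient of
$\xi_i$ determines the coefficients of its neighbours. So a component with $c$
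vertices has rank at least $\max(1,c-1)$, and different components involve
disjoint sets of edges. This proves (i).

If $\xi_i,\xi_j$ are proportional, they involve only edges at $a^{ij}$. An
elliptic face would contribute both of its far edges, which start at different
vertices at distance two from $a$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:extreme}
If some face is active, then every $H_a$ has an edge. Moreover, the faces
cannot all be chiral.
\end{lemma}

\begin{proof}
If $H_a$ has no edge, then $X(a)$ has rational entries. Hence $t(a)=0$ and
$R(a)$ is empty. The books at $a$ consist of trivial faces, so this means that
no $H_{a^i}$ has an edge. By connectedness all faces are trivial.

If all faces are chiral, then $D\rho\in W_a\subseteq\Lambda_a$ for every $a$.
The edges at the antipode of $a$ lie in no face at $a$, so
$\bigcap_a\Lambda_a=0$. Thus $\rho$ and the $x_i=\pm\sqrt\rho$ are algebraic
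numbers. At a given vertex, any three directions can be ordered as $i,m,j$ with
$X_{im}X_{mj}\ne0$. The $(i,j)$ equation in \eqref{eq:square} is then a
nontrivial algebraic relation among the chiral entries, a contradiction.
\end{proof}

\subsection{Hypercubes of dimension at least four}

\begin{proposition}\label{prop:four}
For $n\geq4$ and a generic metric, every face of a QLC is trivial.
\end{proposition}

\begin{proof}
Suppose that some face is active. The first three steps show that every pair
$(a,i)$ is regular, and the fourth derives a contradiction.

\emph{Step 1: every $H_a$ has at least two edges.}
Otherwise $H_a$ has exactly one edge by Lemma~\ref{lem:extreme}, and hence two
isolated vertices $j,l$. Then \eqref{eq:square} gives $x_j^2=x_l^2=\rho-n+1$ and
$x_j+x_l=n-2$. Thus $x_j=n/2-1$, $\rho=n^2/4$ and $B_{a,j}=0$. The pair $(a,j)$
is regular, so $\dim W_a<\|H_a\|$ by Lemma~\ref{lem:bounds}(ii). This
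contradicts \eqref{eq:t}.

\emph{Step 2: every $H_a-i$ has an edge.}
Otherwise all edges of $H_a$ contain $i$. For each $j\ne i$, the book $(a,j)$
then has a trivial face and at most one active face. By Step~1, both $(a,j)$ and
$(a^j,j)$ are regular. In particular $|R(a)|\geq3$, so $t(a)\geq2$ by
Lemma~\ref{lem:xi}. Now take $j$ adjacent to $i$ in $H_a$. By \eqref{eq:square},
$B_{a,j}$ is spanned by $D\rho$, $DX_{ij}$ and $DX_{ji}$. Hence
$\dim W_a<3+(\|H_a\|-1)$, which gives $t(a)\leq1$, a contradiction.

\emph{Step 3: no book is chiral.}
By Step~2, $j\notin R(a)$ holds exactly when the book $(a,j)$ is chiral. Suppose
that some book at $a$ is chiral. Then $t(a)\leq1$, so $|R(a)|\leq2$, and we may
assume that the books in directions $1,\dots,n-2$ are chiral. Put $k=n-1$ and
$l=n$. All faces at $a$ other than $F_{kl}(a)$ are then chiral. Let $K$ be the
algebraic closure of the field generated by their entries.

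We claim that $t(a)=0$. As the off-diagonal entries determine $X(a)$, this
follows from \eqref{eq:t} unless $X_{kl}$ and $X_{lk}$ are algebraically
independent over $K$. Assume that they are. By \eqref{eq:square}, both
$(x_k+x_l)X_{kl}$ and $(x_k+x_l)X_{lk}$ lie in $K$. Hence $x_k+x_l=0$ and
\[
 \sum_{m\leq n-2}X_{km}X_{ml}=\sum_{m\leq n-2}X_{lm}X_{mk}=0.
\]
Each term vanishes, by independence of the chiral entries. So for each
$m\leq n-2$, either $X_{km}X_{lm}\ne0$ or $X_{mk}X_{ml}\ne0$. Put
$c_m=X_{lm}/X_{km}$ in the first case and $c_m=X_{mk}/X_{ml}$ in the second.
Solve the two corresponding equations \eqref{eq:square} for $x_m+x_k$ and
$x_m+x_l$, and add the results. This gives
\[
 2x_m+c_mX_{kl}+c_m^{-1}X_{lk}\in K.
\]
The $(1,2)$ or $(2,1)$ equation gives $x_1+x_2\in K$. Therefore $c_1+c_2=0$,
contrary to the independence of the chiral entries. This proves the claim.

It follows that $R(a)$ is empty, so all books at $a$ are chiral. Every neighbour
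of $a$ then has a chiral book, and by connectedness all faces are chiral. This
contradicts Lemma~\ref{lem:extreme}.

\emph{Step 4: the final count.}
We now have $|R(a)|=n$ at every vertex. If $r(a)>n/2$ for all $a$, then
\eqref{eq:t} and Lemma~\ref{lem:bounds}(i) give
\[
 \lfloor n/2\rfloor+1\leq r(a)\leq t(a)\leq\lfloor n/2\rfloor+\epsilon.
\]
Otherwise $r(a)=n/2$ at some vertex. By Lemma~\ref{lem:xi}, every neighbour $b$
of $a$ lies on a chiral face, so
\[
 n/2\leq r(b)\leq t(b)\leq n/2-1+\epsilon.
\]
Then $r(b)=n/2$ too, and these inequalities spread to all vertices.

In both cases $\epsilon=1$, and $r(a)=t(a)$ for every $a$. Hence
$D\rho\in W_a$ lies in the span of $\Lambda_a$ and the $\xi_i$. It is thus a
combination of the $Dg_e$, involving only edges whose endpoints are within
distance three of $a$. Since $n\geq4$, it involves no edge at the antipode of
$a$. As $a$ is arbitrary, $D\rho=0$. This contradicts $\epsilon=1$.
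\end{proof}

\subsection{The cube}

\begin{proposition}\label{prop:three}
For $n=3$ and a generic metric, every face of a QLC is trivial.
\end{proposition}

\begin{proof}
Suppose that some face is active. We exclude chiral faces, then trivial faces,
and finally the case in which all faces are elliptic.

\emph{Chiral faces.}
If there is one, Lemma~\ref{lem:extreme} provides a non-chiral face, say
$F=F_{23}(a)$, which shares an edge with a chiral face. By \eqref{eq:rankone},
no vertex lies on exactly one chiral face. Going round $F$, all four adjacent
faces are therefore chiral. At the corner $a$ we have $t(a)\leq1$ by
Lemma~\ref{lem:bounds}(iii), while $2,3\in R(a)$. So $\xi_2,\xi_3$ are
proportional modulo $\Lambda_a$, and both involve the edge
$\{a^{23},a^{123}\}$. The chiral entry of $F_{13}(a^2)$ at $a^2$ thus uses the
edges in direction $1$. Repeating this at the corner $a^3$ of $F$ gives the same
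conclusion for the same face at $a^{23}$. But adjacent corners of a chiral face
use different pairs of edges.

\emph{Trivial faces.}
Suppose that both faces of a book $(a,i)$ are trivial. By
Lemma~\ref{lem:extreme}, both $(a,i)$ and $(a^i,i)$ are regular. The first gives
$\dim W_a=\dim B_{a,i}\leq1$ and so $t(a)=0$, while the second gives $t(a)>0$.
Hence the four faces adjacent to a trivial face $F_{23}(a)$ are elliptic. Then
$2,3\in R(a)$, and Lemma~\ref{lem:xi}(ii) gives $t(a)\geq2$. On the other hand,
$p_2q_3=p_3q_2=1$ in \eqref{eq:rankone}. After scaling to $p_2=1$, the matrix
$X(a)$ is determined by $p_1,q_1,q_2$. So $t(a)\leq3-2=1$, a contradiction.

\emph{All faces elliptic.}
Here Lemma~\ref{lem:xi} gives $t(a)\geq2$ and Lemma~\ref{lem:bounds}(i) gives
$\dim W_a\leq5$. So $t(a)=2$ and $\dim W_a=5$ at every vertex. In particular
$q_1,q_2,q_3$ are distinct at every vertex, since otherwise \eqref{eq:rankone}
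would leave only four parameters.

Put $U=W_a+\Lambda_a$. It contains every $W_{a^i}$, by \eqref{eq:book} and
Lemma~\ref{lem:bounds}(ii). Since $t(a)=2$, it cannot contain $Dg_e$ for all
three edges at $a^{123}$. We may assume that $Dg_3(b)\notin U$, where
$b=a^{12}$. By Proposition~\ref{prop:vertex}(i), the numbers
\begin{align*}
 y_1&=(1+X_{31}(b))\,g_3(b)=(1+X_{31}(a^2))\,g_3(a^2),\\
 y_2&=(1+X_{32}(b))\,g_3(b)=(1+X_{32}(a^1))\,g_3(a^1)
\end{align*}
have differentials in $U$. Using \eqref{eq:rankone} at $b$, put
\[
 c=\frac{q_1}{q_2}=\frac{X_{11}(b)-s}{X_{12}(b)}
  =\frac{X_{31}(b)}{X_{32}(b)}=\frac{y_1-g_3(b)}{y_2-g_3(b)}.
\]
Then $Dc\in U$, because $X_{11}(b)=X_{11}(a^2)$, $s^2=\rho$ and $X_{12}(b)$ is an
entry of $F_{12}(a)$. As $c\ne1$, we obtain $g_3(b)=(cy_2-y_1)/(c-1)$. Hence
$Dg_3(b)\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For a generic metric, Propositions~\ref{prop:four} and~\ref{prop:three} show
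that all off-diagonal entries of every $X(a)$ are $-1$. Then \eqref{eq:square}
gives $x_i+x_j=n-2$ for $i\ne j$, so $X(a)=\frac n2I-J$ and $\rho=n^2/4$. By
Proposition~\ref{prop:vertex}(iii), $S_a=\tau(a)I-J$ with $\tau(a)=n/2+\chi_a$,
where $\tau(a)+\tau(a^i)=n$ and $\tau(a)\tau(a^i)=1$. This is \eqref{eq:sigma}.

By Chevalley's theorem, the complex metrics admitting a QLC other than
$\nabla_\pm$ form a constructible set defined over $\Q$. It contains no generic
point, so it lies in the zero set of a nonzero rational polynomial $\Phi_n$.
\end{proof}

\section{Curvature and quantum gravity on a hypercube}\label{sec:curv}

We use the definitions of \cite{Ma:squ,BliMa}. The curvature is
$R_\nabla=(\extd\otimes\id-\id\wedge\nabla)\nabla$, the lift is
$\iota(e_j\wedge e_l)=\frac12(e_j\ten e_l-e_l\ten e_j)$, the inverse metric is
$(e_i,e_j)=\delta_{ij}/g_i$, and
\[
 \Ric=((\ ,\ )\otimes\id\otimes\id)(\id\otimes\iota\otimes\id)
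      (\id\otimes R_\nabla)g=\sum_{l,m}\Ric_{lm}e_l\ten e_m,
 \qquad \Scal=(\ ,\ )\Ric.
\]

\begin{theorem}[Curvature of the hypercube connections]\label{thm:ricci}
Put $h=\sum_ig_i^{-1}$. For any edge-symmetric metric on $\Z_2^n$ with $n\geq3$,
the connections $\nabla_\pm$ have
\[
 2\Ric_{lm}(a)=\frac{g_m(a^l)}{g_m(a)}-(n-1)\quad(l\ne m),\qquad
 2\Ric_{ll}=(n-1)(\tau-g_lh)+\tau^{-1}(g_lh-1).
\]
In particular, $\Ric\ne0$ and $\Scal=0$.
\end{theorem}

\begin{proof}
Write $\nabla\omega=\theta\ten\omega-T(\omega)$, where
$T(\omega)=\sigma(\omega\ten\theta)$ is left linear. Since
$\theta\wedge\theta=0$ and $\extd$ is the graded commutator with $\theta$, the
terms containing $\theta$ cancel and $R_\nabla=-(\id\wedge T)T$. Define matrices
$T^j$ by $T(e_i)=\sum_{j,k}T^j_{ki}e_j\ten e_k$. The coefficient of
$e_j\wedge e_l\ten e_m$ in this expression for $R_\nabla(e_i)$, at the vertex
$b$, is $-(T^l(b^j)T^j(b))_{mi}$. In the Ricci tensor this coefficient passes
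through $e_i$, so
\[
 2\Ric_{lm}(a)=\sum_{i\ne l}
 \bigl(T^i(a^{il})T^l(a^i)-T^l(a)T^i(a^i)\bigr)_{mi}.
\]
Let $f_1,\dots,f_n$ be the standard basis of $\C^n$. By \eqref{eq:sigma},
$T^jf_j=\tau f_j-\one$ and $T^jf_i=-(g_j/g_i)f_j$ for $i\ne j$. Hence
$T^l\one=(\tau+1-g_lh)f_l-\one$. With unmarked functions evaluated at $a$, edge
symmetry gives
\[
 T^i(a^{il})T^l(a^i)f_i=\frac{g_i(a^l)}{g_i}f_i,\qquad
 T^l(a)T^i(a^i)f_i=\one-\Bigl(\tau+1-g_lh+\frac{g_l}{\tau g_i}\Bigr)f_l.
\]
Summing over $i\ne l$ proves the formulas. Then
\[
 \Scal=\sum_l\frac{\Ric_{ll}}{g_l}=\frac{n-1}{2}\,h\,(\tau+\tau^{-1}-n)=0.
\]
Finally, for $l\ne m$ the ratios in $\Ric_{lm}(a)$ and $\Ric_{lm}(a^l)$ are
mutually inverse, so they cannot both equal $n-1\geq2$.
\end{proof}

\begin{corollary}\label{cor:gravity}
Let $n\geq3$, for example $n=4$ with Lorentzian signature. For an open dense set
of real edge-symmetric metrics on $\Z_2^n$, of full Lebesgue measure:
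\begin{enumerate}[label=\textup{(\roman*)}]
\item there is no $*$-preserving QLC;
\item every QLC has Einstein--Hilbert action $\sum_a\mu(a)\Scal(a)=0$, for every
choice of vertex weights $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the set $\Phi_n\ne0$ and combine Theorems~\ref{thm:exist},
\ref{thm:unique} and~\ref{thm:ricci}.
\end{proof}

A nontrivial four-dimensional version of the model in \cite{Ma:squ,BliMa} must
therefore change one of its ingredients. It could, for instance, use a measure
supported on special metrics, a weaker notion of Levi-Civita connection, another
exterior algebra or another action.

\section{Other cubical lattices}\label{sec:lattice}

On an axis with at least three points, $\wedge$ no longer vanishes on the return
blocks. The comparison of intermediate vertices in Lemma~\ref{lem:arrows} then
constrains the metric directly.

\begin{proposition}\label{prop:lattice}
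Suppose that $\nu_i\geq3$ and $j\ne i$. An edge-symmetric metric admitting a QLC
satisfies
\[
 g_i(a+\eps_j)-g_i(a)=g_i(a-\eps_i+\eps_j)-g_i(a-\eps_i)
\]
at every vertex $a$.
\end{proposition}

\begin{proof}
Take $d=a+\eps_j$, $b=a\pm\eps_i$ and $c=d\pm\eps_i$, with matching signs. By
\eqref{eq:return},
\[
 g_{ad}\bigl((\sigma^{aa})^{-1}_{bd}-\sigma^{dd}_{ca}\bigr)=g_{dc}-g_{ab}.
\]
An element of $\ker\wedge$ has equal coefficients of
$e_{\eps_i}\ten e_{-\eps_i}$ and $e_{-\eps_i}\ten e_{\eps_i}$. Both
$\id+\sigma$ and $\id+\sigma^{-1}=(\id+\sigma)\sigma^{-1}$ take values in
$\ker\wedge$. The left side is therefore the same for the two signs, and hence
so is the right side.
\end{proof}

On $\Z^n$ this says that each $g_i$ is the sum of a function of the $i$th
coordinate and a function of the remaining coordinates.

\begin{corollary}\label{cor:lattice}
A generic real edge-symmetric metric on
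$\Z_{\nu_1}\times\cdots\times\Z_{\nu_n}$ admits a QLC if and only if $n=1$ or all
$\nu_i=2$. It admits a $*$-preserving QLC if and only if $n=1$ or the lattice is
$\Z_2^2$.
\end{corollary}

\begin{proof}
Every real edge-symmetric metric has a $*$-preserving QLC on $\Z$ by
\cite{Ma:par}, on $\Z_\nu$ with $3\leq\nu<\infty$ by
\cite[Proposition~3.1]{ArgMa}, and on $\Z_2$ and $\Z_2^2$ by
\cite[\S2]{Ma:squ}. Theorems~\ref{thm:exist} and~\ref{thm:unique} cover the
other hypercubes. In all remaining cases, Proposition~\ref{prop:lattice} is a
linear relation among four distinct edges, which a generic metric does not
satisfy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArgMa} J. N. Argota-Quiroz and S. Majid, Quantum gravity on polygons
and $\mathbb R\times\Z_n$ FLRW model, Class. Quantum Grav. 37 (2020) 245001.

\bibitem{Bar} D. Bar-Natan, Fast Khovanov homology computations, J. Knot Theory
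Ramifications 16 (2007) 243--255.

\bibitem{BegMa} E. J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry},
Grundlehren Math. Wiss. 355, Springer, 2020.

\bibitem{BliMa} S. Blitz and S. Majid, Quantum curvature fluctuations and the
cosmological constant in a single plaquette quantum gravity model,
arXiv:2405.18397.

\bibitem{BSZ} A. Bochniak, A. Sitarz and P. Zalecki, Riemannian geometry of a
discretized circle and torus, SIGMA 16 (2020) 143.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{Ma:gra} S. Majid, Noncommutative Riemannian geometry on graphs,
J. Geom. Phys. 69 (2013) 74--93.

\bibitem{Ma:eme} S. Majid, On the emergence of the structure of physics,
arXiv:1711.00556.

\bibitem{Ma:squ} S. Majid, Quantum gravity on a square graph, Class. Quantum
Grav. 36 (2019) 245009.

\bibitem{Ma:par} S. Majid, Quantum Riemannian geometry and particle creation on
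the integer line, Class. Quantum Grav. 36 (2019) 135011.

\bibitem{Ma:alg4} S. Majid, Algebraic approach to quantum gravity IV:
applications, arXiv:2604.06118.

\bibitem{Ma:tre} S. Majid, Riemannian geometry and quantum gravity on trees,
arXiv:2611.23103.

\bibitem{Ma:F2} S. Majid, Quantum Riemannian geometries on graphs over $\F_2$,
arXiv:2611.39915, version of November 2026.

\end{thebibliography}

\end{document}
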